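\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{mythm}{Theorem}
\newtheorem{thmlet}{Theorem}
\renewcommand{\thethmlet}{\Alph{thmlet}}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[prp]{Remark}

\def\blr#1{\big\langle{#1}\big\rangle}
\def\M{\overline{\mathfrak M}}
\def\cM{\overline{\mathcal M}}
\def\P{\mathbb P}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\O{\mathcal O}
\def\a{\mathbf a}
\def\b{\mathbf b}
\def\c{\mathbf c}
\def\k{\mathbf k}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ev{\mathrm{ev}}
\def\st{\mathrm{st}}
\def\lra{\longrightarrow}

\begin{document}

\title{The Vanishing and Positivity of\\ Descendant Gromov-Witten Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove A.~Zinger's vanishing conjecture for the descendant Gromov-Witten invariants of monotone symplectic manifolds, in every genus, and determine exactly which insertions obey such a vanishing law on an arbitrary target. For projective spaces we also prove a converse in genus~0: the invariants built from insertions in the range of the conjecture and from descendants of a point are nonnegative, and they vanish for only three reasons. The analogous invariants of flag varieties and of Fano hypersurfaces of index at least~3 are nonnegative and log-concave.
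\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

A Gromov-Witten invariant vanishes unless the total degree of its insertions equals the virtual dimension of the moduli space. Zinger~\cite{Z1} found a second source of vanishing in his mirror formulas for the $N$-pointed genus~0 invariants of projective complete intersections: the insertions of degree smaller than the Fano index cannot carry more than $N\!-\!3$ cotangent classes. He noted the absence of a geometric explanation and conjectured the same for all monotone symplectic manifolds \cite[Conjecture~2]{Z1}. In~\cite{Z2} he obtained vanishing results for projective spaces in arbitrary genus. Both papers rely on torus localization.

In this paper, we prove the conjecture in every genus, compute the invariants on the boundary of the vanishing range, and find all other reasons for the vanishing of such invariants of~$\P^n$ in genus~0. The explanation is that on an insertion of low degree the cotangent class can be replaced by its pullback from the moduli space of curves.

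The scope of these results is limited. Theorems~\ref{van_thm} and~\ref{ext_thm} are short consequences of the comparison of descendants and ancestors due to Kontsevich and Manin~\cite{KM}; our contribution there is the observation that all of its correction terms vanish. The deeper problem raised in~\cite{Z1} is the conjecture on the growth of the invariants. We prove nothing about it; see \cite{CI}, \cite{Ir}, and~\cite{Mc} for work in that direction.

Let $(X,\omega)$ be a compact connected symplectic manifold of real dimension~$2m$. For a homogeneous class $\ga\in H^*(X;\Q)$, let $|\ga|$ be half of its degree. For a tuple $\b=(b_1,\ldots,b_N)$ and a subset $S$ of $[N]=\{1,\ldots,N\}$, let
$$|\b|_S=\sum_{s\in S}b_s\,,\qquad |\b|=|\b|_{[N]}\,.$$
We denote by $\M_{g,N}(X,\be)$ the moduli space of stable maps, by $\ev_s$ its evaluation maps, and by $\psi_s$ the first Chern class of the cotangent line at the $s$-th marked point. Let
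$$\blr{\tau_{b_1}\ga_1,\ldots,\tau_{b_N}\ga_N}_{g,\be}^X
=\int_{[\M_{g,N}(X,\be)]^{vir}}\prod_{s=1}^N\psi_s^{b_s}\,\ev_s^*\ga_s\,.$$

For $\nu\in\Z^+$, we say that $X$ \textsf{has Chern number at least~$\nu$} if $c_1(\be)\ge\nu$ for every nonzero class~$\be$ which is represented by a genus~0 stable $J$-holomorphic map for every $\omega$-compatible~$J$. This holds if, for a single compatible~$J$, every non-constant $J$-holomorphic sphere has $c_1\ge\nu$. In particular, it holds if $X$ is monotone with minimal Chern number~$\nu$.\footnote{Our representatives may be nodal. If the definition of~$\nu$ in~\cite{Z1} is read as discarding the classes which have only reducible representatives for some~$J$, it could in principle give a larger number. We make no claim for such a larger number.}

\begin{mythm}\label{van_thm}
Suppose $X$ has Chern number at least~$\nu$ and $2g\!-\!2\!+\!N>0$. If $S\subset[N]$ satisfies
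$$b_s+|\ga_s|<\nu\quad\forall\,s\in S\qquad\hbox{and}\qquad |\b|_S>3g-3+N,$$
then $\blr{\tau_{b_1}\ga_1,\ldots,\tau_{b_N}\ga_N}_{g,\be}^X=0$ for every~$\be$.
\end{mythm}

The case $g=0$ is Zinger's conjecture. The insertions outside of~$S$ are arbitrary. The main theorem, Theorem~\ref{main_thm} in Section~\ref{main_sec}, replaces the inequality $b_s+|\ga_s|<\nu$ by a condition which is both necessary and sufficient and which makes sense on every target.

Let $\star$ be the small quantum product and $\mathsf E$ the quantum Euler class, i.e.~the image of the diagonal class in $H^*(X)\otimes H^*(X)$ under~$\star$.

\begin{mythm}\label{ext_thm}
Suppose $X$ has Chern number at least~$\nu$, $2g\!-\!2\!+\!N>0$, and for each $s\in[N]$ either $b_s=0$ or $b_s+|\ga_s|<\nu$. If $|\b|=3g\!-\!3\!+\!N$, then
$$\sum_{\be}Q^{\be}\blr{\tau_{b_1}\ga_1,\ldots,\tau_{b_N}\ga_N}_{g,\be}^X
=\bigg(\int_{\cM_{g,N}}\!\psi_1^{b_1}\cdots\psi_N^{b_N}\bigg)
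\int_X\ga_1\star\cdots\star\ga_N\star\mathsf E^{\star g}\,.$$
\end{mythm}

The last integral generates the fixed-domain invariants of~$X$, which are studied in~\cite{BP}.

\subsection{The projective case}
\label{proj_subs}

For $X=\P^n$ with hyperplane class~$H$, we have $\nu=n\!+\!1$ and $\mathsf E=(n\!+\!1)H^n$. Under the assumptions of Theorem~\ref{ext_thm}, with $c_s\le n$ and $|\c|=n(1\!-\!g)+(n\!+\!1)d$, this gives
\begin{equation}\label{projext_e}
\blr{\tau_{b_1}H^{c_1},\ldots,\tau_{b_N}H^{c_N}}_{g,d}^{\P^n}
=(n\!+\!1)^g\int_{\cM_{g,N}}\psi_1^{b_1}\cdots\psi_N^{b_N}\,.
\end{equation}
The right-hand side is positive. For example, \eqref{projext_e} applies to~$\P^2$ with $3d\!-\!1\!+\!g$ insertions $\tau_21$ and $3d\!+\!2\!-\!2g$ insertions~$H$, for all large~$d$. Thus, the threshold $3g\!-\!3\!+\!N$ in Theorem~\ref{van_thm} cannot be lowered in any genus.

In genus~0 we can decide the vanishing completely.

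\begin{mythm}\label{proj_thm}
Let $n,d\ge1$ and $N\ge3$. Suppose $\b$ and $\c$ are $N$-tuples of nonnegative integers such that
$$|\b|+|\c|=(n\!+\!1)d+n-3+N$$
and for each $s\in[N]$ either $b_s+c_s\le n$ or $c_s=n$. Let $S=\{s:b_s+c_s\le n\}$. Then
$$\blr{\tau_{b_1}H^{c_1},\ldots,\tau_{b_N}H^{c_N}}_{0,d}^{\P^n}\ge0,$$
with equality if and only if at least one of the following holds:
\begin{enumerate}[label=\textnormal{(V\arabic*)},leftmargin=*]
\item $|\b|_S>N-3$;
\item more than $|\b|$ of the numbers $c_s$ are zero;
\item $\sum_{s\in T}(n-c_s)<n-d$ for some $T\subset[N]$ with $|T|=d+2$.
\end{enumerate}
\end{mythm}

Condition (V1) is Zinger's. Condition (V2) says that the incidence constraints exceed the dimension of the space of unmarked curves. Condition (V3) reflects the fact that a curve of degree~$d$ lies in a~$\P^d$, and it never holds if $d\ge n$. For example, (V3) holds for conics through four points of~$\P^3$ and fails for conics through three points and two lines; the two invariants are~0 and~1.

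Some restriction on the insertions is needed for nonnegativity, since $\blr{\tau_21,1,H}_{0,1}^{\P^1}=-1$.

\subsection{Flag varieties and hypersurfaces}
\label{hyp_subs}

Let $X$ be either a flag variety $G/P$ with a very ample class~$H$, or a general hypersurface of degree $a\le n\!-\!2$ in~$\P^n$, $n\ge4$, with its hyperplane class~$H$. Suppose $X$ has Chern number at least~$\nu$; for the hypersurface we can take $\nu=n\!+\!1\!-\!a$. Fix $N\ge3$ and a nonzero effective curve class~$\be$, and let
$$D=c_1(\be)+m-3+N.$$
For $k\ge0$, let $\rho_k$ be the dimension of the set of tuples $(f(p_1),\ldots,f(p_k))\in X^k$, where $f\colon\P^1\to X$ runs over the maps of class~$\be$ and $p_1,\ldots,p_k$ are fixed general points. Let $r_k$ be the same dimension with the points $p_i$ allowed to vary.

Given $R\subset[N]$, we call a tuple $\k=(\b,\c)$ of $2N$ nonnegative integers with sum~$D$ \textsf{$R$-admissible} if
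$$c_s=m\quad\forall\,s\in R,\qquad\quad b_s=0~~\hbox{or}~~b_s+c_s<\nu\quad\forall\,s\notin R.$$
Let $I(\k)=\blr{\tau_{b_1}H^{c_1},\ldots,\tau_{b_N}H^{c_N}}_{0,\be}^X$, and let $e_1,\ldots,e_{2N}$ be the standard basis of~$\Z^{2N}$.

\begin{mythm}\label{hyp_thm}
If $\k=(\b,\c)$ is $R$-admissible, then $I(\k)\ge0$. Furthermore, $I(\k)>0$ if and only if
\begin{equation}\label{hall_e}
|\b|_{[N]-R}+|\c|_T\le N-3+\rho_{|T|}\qquad\hbox{and}\qquad|\c|_T\le r_{|T|}
\qquad\forall\,T\subset[N].
\end{equation}
If $\k$ and $\k\pm(e_i-e_j)$ are all $R$-admissible, then
\begin{equation}\label{logc_e}
I(\k)^2\ge I(\k+e_i-e_j)\,I(\k-e_i+e_j).
\end{equation}
\end{mythm}

For example, let $N_d(p,l)$ be the number of rational degree~$d$ curves through $p$ points and $l$~lines in~$\P^3$, with $2p+l=4d$ and $l\ge2$. By~\eqref{logc_e} and the divisor relation,
$$N_d(p,l)\ge d\,N_d(p\!+\!1,l\!-\!2).$$

To prove Theorem~\ref{hyp_thm}, we write $I(\k)$ as a product of semiample classes. We then use the criterion of~\cite{CCLMZ} for the positivity of multidegrees, which is applied to $\cM_{0,N}$ in~\cite{BELL}, and the Khovanskii-Teissier inequality. See~\cite{BH} for the general theory behind both, and~\cite{LX} for related inequalities on~$\cM_{g,N}$.

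\section{Main Theorem}
\label{main_sec}

\subsection{Ancestors and two-pointed invariants}

For $2g\!-\!2\!+\!N>0$, let $\st\colon\M_{g,N}(X,\be)\lra\cM_{g,N}$ be the stabilization map and $\bar\psi_s=\st^*\psi_s$. We denote by $\tau_{b,k}\ga$ the insertion $\psi_s^b\,\bar\psi_s^k\,\ev_s^*\ga$ and call an invariant with such insertions \textsf{mixed}. Thus, $\tau_b\ga=\tau_{b,0}\ga$.

For $b\ge0$ and $\be\neq0$, define an endomorphism $A_{b,\be}$ of $H^*(X;\Q)$ by
$$\int_X(A_{b,\be}\ga)\,\alpha=\blr{\tau_b\ga,\alpha}_{0,\be}^X\qquad\forall\,\alpha\in H^*(X;\Q).$$
The complex virtual dimension of $\M_{0,2}(X,\be)$ is $c_1(\be)+m-1$, and so
\begin{equation}\label{deg_e}
|A_{b,\be}\ga|=|\ga|+b+1-c_1(\be).
\end{equation}

\begin{prp}[{\cite[Section~1]{KM}}]\label{KM_prp}
If $2g\!-\!2\!+\!N>0$, $b,k\ge0$, and the dots stand for any $N\!-\!1$ mixed insertions, then
\begin{equation}\label{KM_e}
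\blr{\tau_{b+1,k}\ga,\ldots}_{g,\be}^X=\blr{\tau_{b,k+1}\ga,\ldots}_{g,\be}^X
+\sum_{\be'\neq0}\pm\blr{\tau_{0,k}(A_{b,\be'}\ga),\ldots}_{g,\be-\be'}^X\,.
\end{equation}
\end{prp}

The signs come from the conventions for odd classes and play no role below. The reason for~\eqref{KM_e} is that $\psi_1-\bar\psi_1$ is represented by the maps whose first marked point lies on a genus~0 tail carrying no other marked point, and the virtual class splits along this divisor. The relation is proved in~\cite{KM} for projective targets; see \cite[Appendix~2]{CG} for compact almost K\"ahler targets. Besides~\eqref{KM_e}, we use only the standard properties of Gromov-Witten invariants: deformation invariance, the splitting axioms, and the string and divisor relations.

\subsection{The depth of a cohomology class}

We define the \textsf{depth} of $\ga\in H^*(X;\Q)$ by
$$\de(\ga)=\sup\big\{b\ge0:\ A_{k,\be}\ga=0~~\forall\,k<b,\ \be\neq0\big\}\in\{0,1,\ldots,\infty\}.$$

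\begin{thmlet}\label{main_thm}
Let $X$ be a compact symplectic manifold, $\ga\in H^*(X;\Q)$, and $b\ge0$. The following are equivalent:
\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=*]
\item $b\le\de(\ga)$;
\item for every $k\ge0$, replacing an insertion $\tau_{b,k}\ga$ by $\tau_{0,b+k}\ga$ does not change any mixed invariant of any genus;
\item $\blr{\tau_b\ga,\ga_2,\ldots,\ga_N}_{0,\be}^X=0$ for all $\be$ and $\ga_2,\ldots,\ga_N$, whenever $N\ge3$ and $b>N\!-\!3$.
\end{enumerate}
Furthermore, if $2g\!-\!2\!+\!N>0$, $b_s\le\de(\ga_s)$ for all $s\in S$, and $|\b|_S>3g\!-\!3\!+\!N$, then
\begin{equation}\label{mainvan_e}
\blr{\tau_{b_1}\ga_1,\ldots,\tau_{b_N}\ga_N}_{g,\be}^X=0.
\end{equation}
\end{thmlet}

Thus, an insertion which obeys the vanishing law by itself in genus~0 obeys it in every genus, and jointly with all other such insertions.

\subsection{Complete intersections}

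Let $X_{\a}\subset\P^n$ be a smooth complete intersection of multi-degree $\a=(a_1,\ldots,a_l)$ and dimension $m\ge3$. Let
$$\nu_{\a}=n+1-\sum_ka_k\,,\qquad\langle\a\rangle=\prod_ka_k\,,\qquad\a!=\prod_ka_k!\,.$$

\begin{prp}\label{ci_prp}
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item If $\nu_{\a}\ge2$ and $b+c=\nu_{\a}-1$ with $b,c\ge0$, then $\de(H^c)=b$ and
\begin{equation}\label{lines_e}
\blr{\tau_bH^c,H^m}_{0,1}^{X_{\a}}=(-1)^b\langle\a\rangle\,\a!\,.
\end{equation}
\item If $\nu_{\a}\neq1$, every primitive class in $H^m(X_{\a};\Q)$ has infinite depth.
\item If $\nu_{\a}\le0$, the classes $H^{m-1}$ and $H^m$ have infinite depth.
\end{enumerate}
\end{prp}

By~(a), the inequality $b_s+|\ga_s|<\nu$ in Theorem~\ref{van_thm} cannot be relaxed on any complete intersection of index at least~2. Parts (b) and~(c) give vanishing results which are not predicted by the conjecture. They include the Calabi-Yau case, where its hypothesis is never met.

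\section{Proof of Theorem~\ref{main_thm} and its consequences}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Suppose (1) holds. For $0\le j<b$, apply~\eqref{KM_e} with $(b,k)$ replaced by $(j,k\!+\!b\!-\!j\!-\!1)$. Since $A_{j,\be'}\ga=0$ for all $\be'\neq0$, the sum vanishes. We can therefore make the successive replacements
$$\tau_{b,k}\ga,\quad\tau_{b-1,k+1}\ga,\quad\ldots,\quad\tau_{0,k+b}\ga,$$
which gives~(2).

If (2) holds, the integrand in~(3) can be assumed to contain $\st^*\psi_1^b$. This class vanishes, because $b>\dim\cM_{0,N}$. This gives~(3).

Suppose (3) holds. Let $0\le k<b$, $\be\neq0$, and $\alpha\in H^*(X;\Q)$. By the string relation,
$$\blr{\tau_k\ga,\alpha}_{0,\be}^X=\blr{\tau_b\ga,\alpha,\underbrace{1,\ldots,1}_{b-k}}_{0,\be}^X\,.$$
The right-hand side has $N=2+b-k$ insertions, with $3\le N\le b+2$, and so it vanishes. This gives~(1).

Finally, (2) allows arbitrary mixed insertions at the other marked points. We can thus apply it at the points of~$S$ one after another. The integrand in~\eqref{mainvan_e} then contains
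$$\st^*\prod_{s\in S}\psi_s^{b_s}\,,$$
which vanishes because $|\b|_S>\dim\cM_{g,N}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{van_thm} and~\ref{ext_thm}]
If $A_{k,\be}\neq0$, then $\be$ is represented by a genus~0 stable $J$-holomorphic map for every compatible~$J$, and so $c_1(\be)\ge\nu$. If $b+|\ga|<\nu$ and $k<b$, the class $A_{k,\be}\ga$ then has negative degree by~\eqref{deg_e}. Therefore,
\begin{equation}\label{depth_e}
b+|\ga|<\nu\qquad\Longrightarrow\qquad b\le\de(\ga).
\end{equation}
Theorem~\ref{van_thm} now follows from~\eqref{mainvan_e}.

In Theorem~\ref{ext_thm}, $b_s\le\de(\ga_s)$ for all~$s$. By Theorem~\ref{main_thm}, its left-hand side equals
$$\int_{\cM_{g,N}}\psi_1^{b_1}\cdots\psi_N^{b_N}\,\Omega,\qquad\hbox{where}\quad
\Omega=\sum_{\be}Q^{\be}\,\st_*\Big(\prod_{s=1}^N\ev_s^*\ga_s\cap[\M_{g,N}(X,\be)]^{vir}\Big).$$
Since $|\b|=\dim\cM_{g,N}$, only the component of~$\Omega$ of cohomological degree~0 contributes. This component can be computed on a rational curve with $N$ marked points and $g$ nodes. By the splitting axioms, it equals $\int_X\ga_1\star\cdots\star\ga_N\star\mathsf E^{\star g}$.
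\end{proof}

\begin{proof}[Proof of Proposition~\ref{ci_prp}]
If $1\le b\le\de(\ga)$ and $d\ge1$, statement~(3) of Theorem~\ref{main_thm} with $N=3$ and the divisor relation give
\begin{equation}\label{div_e}
0=\blr{\tau_b\ga,\alpha,H}_{0,d}=d\,\blr{\tau_b\ga,\alpha}_{0,d}+\blr{\tau_{b-1}(H\ga),\alpha}_{0,d}\,.
\end{equation}

(a) By~\eqref{depth_e}, $\de(H^c)\ge b$. Applying~\eqref{div_e} repeatedly with $d=1$, we reduce~\eqref{lines_e} to its $b=0$ case. The lines through a general point of a general $X_{\a}$ form a complete intersection in~$\P^{n-1}$, cut out by equations of degrees $1,2,\ldots,a_k$ for each~$k$. They sweep out a cone of dimension $\nu_{\a}-1$ and degree~$\a!$. Since $H^m$ is $\langle\a\rangle$ times the class of a point, this gives~\eqref{lines_e}. In particular, $A_{b,1}H^c\neq0$, and so $\de(H^c)=b$.

(b) Let $\ga$ be primitive. Since $\nu_{\a}d\neq1$, the class $A_{0,d}\ga$ does not have middle degree, by~\eqref{deg_e}. By the Lefschetz theorem, it is a multiple of a power of~$H$. The coefficient is a linear functional of~$\ga$ which is invariant under monodromy. The primitive cohomology is spanned by vanishing cycles and its intersection form is nondegenerate, so such a functional is zero by the Picard-Lefschetz formula. Thus, $\de(\ga)\ge1$. Since $H\ga=0$, \eqref{div_e} shows that $\de(\ga)\ge b\ge1$ implies $\de(\ga)\ge b+1$.

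(c) By~\eqref{deg_e}, $|A_{k,d}H^c|\ge c+k+1$. For $c\ge m-1$, this class can be nonzero only if $c=m-1$, $k=0$, and it has top degree. Its integral is then $\blr{H^{m-1},1}_{0,d}=0$.
\end{proof}

\begin{rmk}
Iterating~\eqref{KM_e} expresses the $N$-pointed generating function of any target as a linear combination of $N$-fold products of two-pointed series, with ancestor invariants as the coefficients~\cite{KM}. This is the shape of the formula in \cite[Theorem~A]{Z1}. From this point of view, the bound $N\!-\!3$ on the degree of the coefficients there is the dimension of~$\cM_{0,N}$.
\end{rmk}

\section{Proofs of Theorems~\ref{proj_thm} and~\ref{hyp_thm}}

\subsection{Products of semiample classes}

The next lemma is the complex case of \cite[Theorem~A]{CCLMZ}. We include a short proof.

\begin{lmm}\label{hall_lmm}
Let $M$ be an irreducible projective variety of dimension~$D$. Let $f_i$, with $i$ in a finite set~$I$, be morphisms from~$M$ to projective spaces, and let $h_i$ be the pullbacks of the hyperplane classes. If $k_i\ge0$ and $\sum_ik_i=D$, then $\int_M\prod_ih_i^{k_i}\ge0$. This number is positive if and only if
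$$\sum_{i\in I'}k_i\le\dim f_{I'}(M)\qquad\forall\,I'\subset I,\qquad\hbox{where}\quad f_{I'}=(f_i)_{i\in I'}\,.$$
\end{lmm}

\begin{proof}
The number is the integral of $\prod_i\omega_i^{k_i}$ over the smooth locus of~$M$, where $\omega_i$ is the pullback of the Fubini-Study form. At a smooth point~$x$,
$$\omega_i=\sqrt{-1}\,\sum_j\theta_{ij}\wedge\bar\theta_{ij}$$
for some basis $\{\theta_{ij}\}_j$ of the image $V_i\subset T_x^*M$ of the codifferential of~$f_i$. Every term in the expansion of the product is a nonnegative multiple of the volume form. Some term is positive if and only if a basis of $T_x^*M$ can be formed by choosing $k_i$ of the covectors $\theta_{ij}$ for each~$i$.

By Rado's theorem on independent transversals~\cite{Rado}, applied to the sets $\{\theta_{ij}\}_j$ repeated $k_i$ times, such a choice exists if and only if
$$\sum_{i\in I'}k_i\le\dim\sum_{i\in I'}V_i\qquad\forall\,I'\subset I.$$
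The right-hand side is the rank of $f_{I'}$ at~$x$. It is at most $\dim f_{I'}(M)$, with equality for all~$I'$ at a general point.
\end{proof}

\subsection{The cotangent class at a point constraint}

\begin{lmm}\label{psi_lmm}
Let $d\ge1$, $N\ge3$, and $s\in[N]$. There exist $k\in\Z$ and a morphism $\phi_s$ from $\M_{0,N}(\P^n,d)$ to a projective space such that
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item the hyperplane class pulls back to a positive multiple of $\psi_s+k\,\ev_s^*H$;
\item $\phi_s$ is injective on the isomorphism classes of maps with smooth domain.
\end{enumerate}
\end{lmm}

\begin{proof}
We can assume that $s=1$. Given a stable map $(C,p_1,\ldots,p_N,f)$, let $C_1$ be the component containing~$p_1$ and $\pi\colon C\to C_1$ the retraction. The isomorphisms
$$w\colon C_1\lra\P^1\qquad\hbox{with}\quad w(p_1)=\infty,\quad w(\pi(p_2))=0$$
correspond to the nonzero elements $w\circ\pi$ of the one-dimensional space $H^0(C,\O(p_1\!-\!p_2))$. They form a $\C^*$-bundle $\widetilde M$ over $\M_{0,N}(\P^n,d)$. The covector $\mathrm d(1/w)|_{p_1}$ identifies $\widetilde M$ with the complement of the zero section in the cotangent line bundle at~$p_1$.

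The pair $(f,w\circ\pi)$ is a stable map of bidegree $(d,1)$ to $\P^n\times\P^1$. By \cite[Section~11]{Gi} and \cite[Lemma~2.6]{LLY}, there is a morphism from the space of such maps to the projective space of $\C^{n+1}$-valued polynomials
$$x(w)=x_0w^d+x_1w^{d-1}+\cdots+x_d\,.$$
The polynomial $x$ is obtained from the one describing $f|_{C_1}$ by multiplying by $(w-w')^{d'}$ for each tree of total degree~$d'$ attached to~$C_1$ at~$w'$. No tree is attached at~$p_1$, and so $x_0\neq0$ and $[x_0]=f(p_1)$.

The coefficients $x_1,\ldots,x_d$, taken relative to~$x_0$, and the numbers $w_t=w(\pi(p_t))$ with $t\ge3$ define a morphism from $\widetilde M$ to the total space of
$$V=\O(1)^{\oplus(n+1)d}\oplus\O^{\oplus(N-2)}\lra\P^n.$$
Replacing $w$ by $\lambda w$ multiplies $x_j$ by~$\lambda^j$ and $w_t$ by~$\lambda$.

This morphism misses the zero section. Otherwise, $f|_{C_1}$ is constant and all of the degree and all marked points other than~$p_1$ lie over $w=0$. Every tree attached to~$C_1$ carries a marked point or has positive degree. Thus, $C_1$ would have only two special points, contrary to stability.

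We therefore obtain a morphism from $\M_{0,N}(\P^n,d)$ to the weighted projective bundle $[(V-0)/\C^*]$ over~$\P^n$, which covers~$\ev_1$. It pulls back the tautological class $\xi=c_1(\O(1))$ to~$\psi_1$, because a function of weight~1 times $\mathrm d(1/w)|_{p_1}$ does not depend on the choice of~$w$. The class $\xi+kH$ is ample on the coarse space of this bundle for $k$ large. The embedding given by a multiple of it yields~$\phi_1$ and~(i). A marked map with smooth domain is recovered from $x$ and the numbers~$w_t$, which gives~(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{hyp_thm}}

The stack $\M_{0,0}(X,\be)$ is irreducible of the expected dimension. For flag varieties, this follows from convexity and~\cite{KP}. For general hypersurfaces of degree at most $n\!-\!2$ in~$\P^n$, it is the main theorem of~\cite{RY}. In both cases the general map has smooth domain. The forgetful morphism from $\M_{0,N}(X,\be)$ is flat with irreducible general fiber. Thus, the coarse space~$M$ of $\M_{0,N}(X,\be)$ is irreducible of dimension~$D$, and the virtual class is a positive multiple of~$[M]$.

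Let $\k$ be $R$-admissible. For $s\notin R$, Theorem~\ref{main_thm} and~\eqref{depth_e} allow us to replace $\psi_s$ by~$\bar\psi_s$. For $s\in R$, let $\lambda_s=\psi_s+k\,\ev_s^*H$ be the class provided by Lemma~\ref{psi_lmm} for the embedding of~$X$ by~$H$. Since $H^{m+1}=0$,
$$\psi_s^{b_s}\ev_s^*H^m=\lambda_s^{b_s}\ev_s^*H^m\,.$$
Therefore,
\begin{equation}\label{nef_e}
I(\k)=C\int_M\prod_{s\notin R}\bar\psi_s^{\,b_s}\prod_{s\in R}\lambda_s^{b_s}\prod_{s=1}^N\ev_s^*H^{c_s}
\end{equation}
for some $C>0$ independent of~$\k$.

By~\cite{Ka}, the class $\psi_s$ on $\cM_{0,N}$ is the pullback of the hyperplane class by a birational morphism to~$\P^{N-3}$. Thus, Lemma~\ref{hall_lmm} applies to~\eqref{nef_e}, and $I(\k)\ge0$. The dimension of the image of~$M$ under a collection of the morphisms involved is as follows, where $T$ indexes the evaluation maps in the collection:
\begin{enumerate}[label=(\arabic*),leftmargin=*]
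\item if the collection contains some $\phi_s$ with $s\in R$, the dimension is~$D$, by Lemma~\ref{psi_lmm};
\item if it contains no $\phi_s$, but contains the morphism given by some~$\bar\psi_s$, the dimension is that of the image of~$M$ in $\cM_{0,N}\times X^T$, i.e.~$N-3+\rho_{|T|}$;
\item if it consists of evaluation maps only, the dimension is~$r_{|T|}$.
\end{enumerate}
The inequalities of Lemma~\ref{hall_lmm} for the first type always hold. For the second and third types they amount to~\eqref{hall_e}. If $R=[N]$, there are no collections of the second type, but then the first inequality in~\eqref{hall_e} follows from the second, since $r_{|T|}\le N-3+\rho_{|T|}$.

The Khovanskii-Teissier inequality \cite[Section~1.6]{La} states that
$$\Big(\int_Mh\,h'\,\Theta\Big)^2\ge\Big(\int_Mh^2\,\Theta\Big)\Big(\int_Mh'^2\,\Theta\Big)$$
whenever $h$ and $h'$ are nef and $\Theta$ is a product of $D\!-\!2$ nef classes. Along with~\eqref{nef_e}, this gives~\eqref{logc_e}.\qed

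\subsection{Proof of Theorem~\ref{proj_thm}}

We call a bundle $\bigoplus_i\O(u_i)$ on~$\P^1$ \textsf{balanced} if $|u_i-u_j|\le1$ for all $i,j$. If all $u_i\ge0$, the evaluation of its sections at $k$ distinct points has rank
\begin{equation}\label{rank_e}
\sum_i\min(u_i+1,k).
\end{equation}
For a balanced bundle, this is the smaller of the dimension of the space of sections and $k$ times the rank.

\begin{lmm}\label{rank_lmm}
For maps of degree $d\ge1$ to~$\P^n$,
$$\rho_k=\min\big(nk,\,(n\!+\!1)d+n\big),\qquad
r_k=\begin{cases}nk-(n-d),&\hbox{if}~d<n,~k=d+2;\\
\min\big(nk,\,(n\!+\!1)d+n-3+k\big),&\hbox{otherwise}.\end{cases}$$
\end{lmm}

\begin{proof}
By generic smoothness, $\rho_k$ is given by~\eqref{rank_e} for the bundle $f^*T\P^n$ with $f$ general. Choose integers $0=v_0\le v_1\le\cdots\le v_n=d$ whose consecutive differences differ from each other by at most~1, and let $f(w)=[w^{v_0},\ldots,w^{v_n}]$. The relations between consecutive monomials freely generate the kernel of $\O^{\oplus(n+1)}\to\O(d)$. By the Euler sequence,
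$$f^*T\P^n\cong\bigoplus_{i=1}^n\O(d+v_i-v_{i-1}).$$
Being balanced is an open condition, so $f^*T\P^n$ is balanced for a general~$f$. This gives~$\rho_k$.

If $n=1$, then $r_k=k$, as claimed. If $n\ge2$, a general~$f$ is an immersion, and $r_k-k$ is given by~\eqref{rank_e} for its normal bundle~$\mathcal N_f$. This bundle has rank $n-1$ and an $((n\!+\!1)d+n-3)$-dimensional space of sections. If $d\ge n$, it is balanced: this is trivial for $n=2$ and is the theorem of Sacchiero~\cite{Sa} for $n\ge3$; see also~\cite{Ran}. If $d<n$, the image of~$f$ is a rational normal curve in a~$\P^d$, and
$$\mathcal N_f\cong\O(d+2)^{\oplus(d-1)}\oplus\O(d)^{\oplus(n-d)}.$$
In this case, the evaluation is surjective for $k\le d+1$, has corank $n-d$ for $k=d+2$, and is injective for $k\ge d+3$. This gives~$r_k$.
\end{proof}

The tuple $(\b,\c)$ in Theorem~\ref{proj_thm} is $R$-admissible for $R=[N]-S$. By Theorem~\ref{hyp_thm}, the invariant is nonnegative, and it remains to interpret~\eqref{hall_e}. Note that $c_s\le n$ for all~$s$ and that $D=(n\!+\!1)d+n-3+N$.

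By Lemma~\ref{rank_lmm}, the first inequality in~\eqref{hall_e} is the conjunction of
$$|\b|_S+|\c|_T\le N-3+n|T|\qquad\hbox{and}\qquad|\b|_S+|\c|_T\le D.$$
The latter always holds. The former holds for all~$T$ if and only if it holds for $T=\emptyset$, i.e.~if and only if (V1) fails.

Since $|\c|_T\le n|T|$ always holds, the second inequality in~\eqref{hall_e} is the conjunction of
$$\sum_{s\in T}(c_s-1)\le D-N\qquad\hbox{and}\qquad
|\c|_T\le n|T|-(n-d)~~\hbox{if}~~|T|=d+2.$$
The latter holds for all~$T$ if and only if (V3) fails. In the former, the left-hand side is largest for $T=\{s:c_s\ge1\}$. It then equals
$$|\c|-N+z=D-N+z-|\b|,$$
where $z$ is the number of indices with $c_s=0$. Thus, the former holds for all~$T$ if and only if (V2) fails.\qed

\end{document}
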